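\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}[theorem]{Main Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{organization}{Organization}

\numberwithin{equation}{section}

\def\rrr{\mathbb{R}}
\def\ccc{\mathbb{C}}
\def\zzz{\mathbb{Z}}
\def\sph{\mathrm{S}}
\def\cp{\ccc\mathrm{P}}
\def\ii{\mathrm{i}}
\def\ee{\mathrm{e}}
\def\cangle{\widetilde{\angle}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
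\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}

\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[$4$-manifolds with large finite symmetry]{Non-negatively curved $4$-manifolds with large finite symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53C20; Secondary: 53C23, 57S17}


\begin{abstract}
We show that a closed, simply connected, non-negatively curved $4$-manifold whose isometry group has order above a universal constant is homeomorphic to $\sph^4$, $\cp^2$, $\sph^2\times\sph^2$ or $\cp^2\#\pm\cp^2$. The list is optimal, and the Bott Conjecture follows for these manifolds.

In positive curvature we show that only $\sph^4$ and $\cp^2$ occur, provided the constant is allowed to depend on a lower volume bound.
\end{abstract}
\maketitle


\section{Introduction}

Hsiang and Kleiner~\cite{HK} discovered that one Killing field is enough to determine the topology of a positively curved $4$-manifold: if such a manifold is closed and orientable, and the circle $T^1$ acts on it effectively by isometries, then it is homeomorphic to $\sph^4$ or $\cp^2$. They bound the number of fixed points, and hence the Euler characteristic $\chi$, by adding up the angles of triangles in the orbit space. Freedman's theorem~\cite{Fr} then identifies the manifold.

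The curvature hypothesis has since been weakened. In non-negative curvature, Kleiner~\cite{K} and Searle and Yang~\cite{SY} proved that $\chi\leq4$, so that the only further simply connected examples are $\sph^2\times\sph^2$ and $\cp^2\#\pm\cp^2$. Grove and Wilking~\cite{GW} completed the classification of the actions, and Harvey and Searle~\cite{HS1} carried it over to almost non-negative curvature. In~\cite{HS2}, Harvey and Searle treat positively curved orbifolds and Alexandrov spaces. They single out the property of a fixed point on which the count depends: its space of directions in the orbit space is \emph{small}, meaning that no triangle in it has perimeter greater than $\pi$.

One may also weaken the hypothesis on the group, and ask whether the classification survives when the circle is replaced by a large finite group. This question has been studied since 1994, when Yang~\cite{Y} showed that $\chi\leq7$ for a closed, simply connected, non-negatively curved $4$-manifold with an isometry of large prime order $p$. Hicks~\cite{H} obtained $\chi\leq5$ for actions of $\zzz_p\times\zzz_p$, and also for $\delta$-pinched manifolds with a large isometry group. Fang~\cite{F} proved that $\chi\leq 7$ for an arbitrary large group in positive curvature, and that in this setting the manifold is homeomorphic to $\sph^4$ or $\cp^2$ if the group is non-cyclic of odd order. See also Kim and Lee~\cite{KL} for cyclic groups of composite order. The Bott Conjecture, that closed, simply connected manifolds of non-negative curvature are rationally elliptic, predicts $\chi\leq4$. As far as we know, the values $5$, $6$ and $7$ had not been excluded, even for groups of prime order.

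Our first result closes this gap.

\begin{theorem}[Homeomorphism Classification]\label{t:homeo}
There is a constant $N$ with the following property. Let $M^4$ be a closed, simply connected Riemannian manifold with $\sec(M)\geq0$, or more generally with
\begin{equation}\label{e:annc}
\sec(M)\cdot\diam(M)^2\geq-\tfrac{1}{100}.
\end{equation}
If the isometry group of $M$ has at least $N$ elements, then $M$ is homeomorphic to $\sph^4$, $\cp^2$, $\sph^2\times\sph^2$ or $\cp^2\#\pm\cp^2$. In particular, $M$ is rationally elliptic.
\end{theorem}

Each of these five manifolds has a non-negatively curved metric with circle symmetry (see Cheeger~\cite{C} for the connected sums), so none can be removed from the list. Theorem~\ref{t:homeo} is deduced from the following statement, in which all constants are explicit. We write $M^H$ for the fixed-point set of a group $H$.

\begin{mainthm}\label{t:main}
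Let $M^4$ be a closed, oriented Riemannian manifold satisfying~\eqref{e:annc}. Let $\zzz_n$ act on $M$ effectively by orientation-preserving isometries, where $n\geq1000$. Then $\chi(M^H)\leq4$ for some non-trivial subgroup $H\subset\zzz_n$. In particular, if the action is trivial on rational homology, then $\chi(M)\leq4$.
\end{mainthm}

The passage from here to Theorem~\ref{t:homeo} uses Gromov's bound on Betti numbers~\cite{G} to produce a homologically trivial isometry of large order. For this reason $N$ is very large, as are the corresponding constants in~\cite{F, Y}.

In positive curvature the situation is more delicate, since Brendle and Hung~\cite{BH} have recently constructed a positively curved metric on $\sph^2\times\sph^2$. We recover the full conclusion of Hsiang and Kleiner when the volume is bounded below.

\begin{theorem}[Positive Curvature]\label{t:positive}
For each $v>0$ there is a constant $N(v)$ with the following property. Let $M^4$ be a closed, orientable Riemannian manifold with $\sec(M)\geq1$ and $\vol(M)\geq v$. If the isometry group of $M$ has at least $N(v)$ elements, then $M$ is homeomorphic to $\sph^4$ or $\cp^2$.
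\end{theorem}

By Klingenberg's injectivity radius estimate this applies to $\delta$-pinched manifolds, for which it replaces the bound $\chi\leq5$ of~\cite{H} by the optimal bound $\chi\leq3$.

We follow the strategy of~\cite{HS2}: we formulate a metric condition on spaces of directions, and then count the points which satisfy it. A lens space is never small, so the condition must allow for an error. Denote by $\sph^2(1/2)$ the round sphere of radius $1/2$.

\begin{definition}[Almost Small Spaces]\label{d:small}
Let $\eta\geq0$. A metric space $\Sigma$ is \emph{$\eta$-small} if $\diam(\Sigma)\leq\frac{\pi}{2}$ and there is a map $\Phi\colon\Sigma\to\sph^2(1/2)$, not required to be continuous, such that for all $u,w\in\Sigma$
$$\cos\dist(u,w)\geq\cos\dist(\Phi(u),\Phi(w))-\eta.$$
\end{definition}

A $0$-small space is small in the sense of~\cite{HS2}, and by Proposition~3.3 of that paper a positively curved Alexandrov space has at most three points with small spaces of directions. The proof is by the Extent Lemma of Grove, Markvorsen and Searle~\cite{GM, GS}. For five points in non-negative curvature, the corresponding sum of angles can give an equality rather than a contradiction, and so it leaves no room for an error. Nevertheless, five points are excluded by a definite margin.

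\begin{theorem}[Five-Point Theorem]\label{t:five}
Let $X$ be an Alexandrov space, of any dimension, with $\curv\geq-1$ and $\diam(X)\leq\frac1{10}$. Then at most four points of $X$ have $\frac{1}{200}$-small spaces of directions.
\end{theorem}

The closest earlier result is in~\cite{HS1}, where five fixed points of a circle action are ruled out in almost non-negative curvature. There the spaces of directions are exactly of the form $\sph^3/T^1$, and the proof examines how the points can collide along a sequence of metrics. Here we unfold tetrahedra to show that five such points would be nearly equidistant, and then add up squared cosines instead of angles.

A second difficulty is caused by fixed surfaces. For a circle action these form the boundary of the orbit space, and can be handled by concavity or by gluing. For a finite group they have codimension two in the orbit space, and neither tool is available. We use in their place a pair of inequalities for the distance from a fixed surface, given in Lemma~\ref{l:key}.

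\begin{organization}
Section~\ref{s:prelim} collects the facts we need from comparison geometry and from the theory of finite group actions. In Section~\ref{s:small} we study almost small spaces and prove Theorem~\ref{t:five}. Fixed surfaces are treated in Section~\ref{s:surfaces}. Theorems~\ref{t:homeo} and~\ref{t:main} are proved in Section~\ref{s:nonneg}, and Theorem~\ref{t:positive} in Section~\ref{s:positive}. Section~\ref{s:questions} describes what these methods leave open.
\end{organization}


\section{Preliminaries}\label{s:prelim}

In this section we set up notation and record some standard material. All manifolds are connected. After rescaling, Condition~\eqref{e:annc} takes the form
\begin{equation}\label{e:normal}
\sec(M)\geq-1\quad\text{and}\quad\diam(M)\leq\tfrac1{10}.
\end{equation}

\subsection{Comparison geometry}

Our reference for Alexandrov spaces is Burago, Burago, and Ivanov~\cite{BBI}. If a finite group $G$ acts isometrically on a closed manifold $M$ with $\sec\geq\kappa$, then $M/G$ is an Alexandrov space with $\curv\geq\kappa$. At the image of a fixed point $x$, its space of directions is the quotient by $G$ of the unit sphere in $T_xM$.

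We need the hinge form of Toponogov's theorem in which only one side is required to be minimal (see Cheeger and Ebin~\cite[Theorem 2.2]{CE}).

\begin{theorem}[Hinge Comparison]\label{t:hinge}
Let $M$ be complete with $\sec\geq\kappa$. Let $\gamma_1$ and $\gamma_2$ be geodesic segments with a common initial point. Suppose that $\gamma_1$ is minimal and, if $\kappa>0$, that $\gamma_2$ has length at most $\pi/\sqrt{\kappa}$. Then the distance between their endpoints is at most the corresponding distance for a hinge with the same lengths and angle in the model plane of curvature $\kappa$.
\end{theorem}

For distinct points $p,q,r$ of a metric space, $\cangle qpr$ always denotes the \emph{Euclidean} comparison angle at $p$. Throughout the paper we set
$$\omega=0.0053.$$

\begin{lemma}[cf.\ {\cite[Section 3]{HS1}}]\label{l:defect}
Let $X$ be an Alexandrov space with $\curv\geq-1$ and $\diam(X)\leq\frac1{10}$. For distinct $p,q,r\in X$ and any minimal geodesics from $p$ to $q$ and $r$, we have $\cangle qpr\leq\angle qpr+\omega$.
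\end{lemma}

\begin{proof}
The angle $\angle qpr$ is at least the corresponding angle of the hyperbolic comparison triangle $\Delta$. Each Euclidean comparison angle is also at least the corresponding angle of $\Delta$, and the three differences add up to the area of $\Delta$. Some angle of $\Delta$ is at most $\frac\pi3$, so $\Delta$ lies in a sector of angle $\frac\pi3$ and radius $\frac1{10}$. This sector has area $\frac{\pi}{3}(\cosh\frac1{10}-1)<\omega$.
\end{proof}

\subsection{Finite group actions}\label{s:actions}

Let $H$ be a cyclic group of order $m\geq2$ which acts effectively by orientation-preserving isometries on a closed, oriented $4$-manifold $M$. Each component of $M^H$ is a point or a closed, totally geodesic surface, and so has Euler characteristic at most $2$. The Lefschetz number of a generator of $H$ is $\chi(M^H)$. Thus
\begin{equation}\label{e:lefschetz}
\chi(M^H)=\chi(M)\quad\text{if $H$ acts trivially on rational homology.}
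\end{equation}

At a fixed point $x$, the isotropy representation embeds $H$ in a maximal torus of $\mathrm{SO}(T_xM)$. If a non-trivial subgroup $H'\subset H$ fixes a unit vector at $x$, then the component of $M^{H'}$ through $x$ is a surface.

\begin{lemma}\label{l:orbit}
Let $C$ be a component of $M^H$, let $u$ be a unit vector normal to $C$ at $x$, and let $w\in T_xM$ have normal part $w^\perp$. Then the following hold:
\begin{enumerate}
\item $\sum_{h\in H}hu=0$, and so $\ip{hu}{w}\geq0$ for some $h\in H$; and
\item If $C$ is a surface, then $\ip{hu}{w}\geq\cos(\frac\pi m)\,|w^\perp|$ for some $h\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in Part (1) is normal to $C$. It is also fixed by $H$, and hence tangent to $C$. In Part (2), $H$ acts faithfully by rotations on the normal plane, so the orbit of $u$ is the vertex set of a regular $m$-gon.
\end{proof}

We apply this lemma when $u$ is the initial direction of a minimal geodesic between two fixed points. In that case each $hu$ is the initial direction of a minimal geodesic between the same two points.

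The next lemma extracts a cyclic group from an arbitrary large group. The argument is well known; compare~\cite[Lemma 4.1]{F} and Mundet i Riera~\cite{MiR}.

\begin{lemma}\label{l:element}
Given $b$ and $n$, there is a constant $N(b,n)$ with the following property. Let $G$ be a compact Lie group with at least $N(b,n)$ elements, acting smoothly and effectively on a closed, simply connected $4$-manifold $M$ with $b_2(M)\leq b$. Then some element of $G$ has finite order at least $n$ and acts trivially on $H_*(M;\zzz)$.
\end{lemma}

\begin{proof}
If $G$ is infinite it contains a circle, and we are done. Otherwise, let $G_0$ be the kernel of the action on $H_*(M;\zzz)$, which is free of rank at most $b+2$. A finite subgroup of $\GL(k,\zzz)$ injects into $\GL(k,\zzz_3)$, so the index of $G_0$ is bounded in terms of $b$. Suppose that all elements of $G_0$ have order less than $n$. Then every prime $p$ dividing $|G_0|$ is less than $n$, and it suffices to bound the order of a Sylow $p$-subgroup $P$.

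Choose a $P$-invariant triangulation of $M$ (see Illman~\cite{I}). The size of each orbit of simplices is a power of $p$, so the smallest size divides $\chi(M)$. Since $2\leq\chi(M)\leq b+2$, a subgroup $P'\subset P$ of index at most $b+2$ fixes the barycenter of a simplex, and therefore embeds in $\mathrm{O}(4)$. By Jordan's theorem, $P'$ has an abelian subgroup of universally bounded index. That subgroup is diagonalizable over $\ccc$, so it is generated by four elements and has order less than $n^4$.
\end{proof}


\section{Almost small spaces of directions}\label{s:small}

\subsection{Three and four points in an almost small space}

We begin with the two estimates for which Definition~\ref{d:small} is designed. When $d$ is the distance between two points of an $\eta$-small space, we write $d'$ for the distance between their images under $\Phi$. Both numbers lie in $[0,\frac\pi2]$, and $\cos d'-\cos d\leq\eta$.

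\begin{lemma}\label{l:perimeter}
Let $\Sigma$ be $\eta$-small, with $\eta\leq1$. Then every triangle in $\Sigma$ has perimeter at most $\pi+3\arccos(1-\eta)$. If $\eta=\frac1{200}$, the perimeter is at most $\pi+0.116$.
\end{lemma}

\begin{proof}
Let $d_1\leq d_2\leq d_3$ be the side lengths. Triangles in $\sph^2(1/2)$ have perimeter at most $\pi$, so $d_1'+d_2'+d_3'\leq\pi$. The sine increases on $[0,\frac\pi2]$, so whenever $d_j>d_j'$ we have
\begin{equation}\label{e:loss}
\eta\geq\int_{d_j'}^{d_j}\sin t\,dt\geq\max\left\{1-\cos(d_j-d_j'),\ (d_j-d_j')\sin d_j'\right\}.
\end{equation}
Hence $d_j-d_j'\leq\arccos(1-\eta)$ for each $j$, which gives the first claim.

Now let $\eta=\frac1{200}$, so that $\arccos(1-\eta)<0.101$. We may assume that the perimeter exceeds $\pi$. Then $d_3>\frac\pi3$ and, because $d_3\leq\frac\pi2$, also $d_2>\frac\pi4$. It follows that $\sin d_2'>0.63$ and $\sin d_3'>0.81$. By~\eqref{e:loss}, $d_2-d_2'<0.008$ and $d_3-d_3'<0.007$. The three errors add up to less than $0.116$.
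\end{proof}

For $\eta=0$, the second estimate is a case of the Welch bound~\cite{W} for lines in $\ccc^2$.

\begin{lemma}\label{l:welch}
Let $u_1,\ldots,u_4$ be points of an $\eta$-small space, and let $d_{jk}=\dist(u_j,u_k)$. Then
$$\sum_{j<k}\cos^2d_{jk}\geq2-12\eta.$$
\end{lemma}

\begin{proof}
View $\sph^2(1/2)$ as a sphere about the origin of $\rrr^3$. The unit vectors $\nu_j=2\Phi(u_j)$ satisfy $\ip{\nu_j}{\nu_k}=\cos2d'_{jk}=2\cos^2d'_{jk}-1$. Therefore
$$0\leq|\nu_1+\nu_2+\nu_3+\nu_4|^2=4\sum_{j<k}\cos^2d'_{jk}-8.$$
Since all the cosines lie in $[0,1]$, we have $\cos^2d'_{jk}-\cos^2d_{jk}\leq2\eta$ for each of the six pairs.
\end{proof}

\subsection{Cyclic quotients of the $3$-sphere}

We now show that quotients of $\sph^3$ by large cyclic groups are almost small, unless a large subgroup fixes a circle. Extents of lens spaces were first estimated, with an error of order $n^{-1/2}$, by Yang~\cite{Y}. The comparison of $\sph^3/T^1$ with $\sph^2(1/2)$ at the end of the proof is from~\cite{HK}.

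\begin{proposition}\label{p:lens}
Let $\Gamma$ be a subgroup of order $n$ of the diagonal torus $T^2$ acting on the unit sphere $\sph^3\subset\ccc^2$. If every isotropy group of $\Gamma$ on $\sph^3$ has order less than $\sqrt n$, then $\sph^3/\Gamma$ is $\frac{\pi^2}{2n}$-small.
\end{proposition}

\begin{proof}
No unit vector is fixed by $\Gamma$, so each orbit sums to zero. This implies $\diam(\sph^3/\Gamma)\leq\frac\pi2$.

Write $T^2=\rrr^2/(2\pi\zzz)^2$. The preimage of $\Gamma$ in $\rrr^2$ is a lattice of covolume $4\pi^2/n$. By Minkowski's convex body theorem it contains a vector $\lambda=(\lambda_1,\lambda_2)\neq0$ with $|\lambda_1|,|\lambda_2|\leq2\pi/\sqrt n$. If $\lambda_1$ were zero, then $\exp(\lambda)$ would fix $(1,0)\in\sph^3$ and have order at least $2\pi/|\lambda_2|\geq\sqrt n$. Thus $\lambda_1\neq0$, and likewise $\lambda_2\neq0$. Since $n\lambda\in(2\pi\zzz)^2$, the group $T=\exp(\rrr\lambda)$ is a circle, and it acts with non-zero coprime weights $k$ and $l$.

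For $u,w\in\sph^3$, consider $f(t)=\ip{u}{\exp(t\lambda)w}$. Its maximum is the cosine of the distance between the orbits $T(u)$ and $T(w)$, and $|f''|\leq4\pi^2/n$. Choose an integer $j$ within $\frac12$ of a maximum point. As $\exp(j\lambda)\in\Gamma$, Taylor's theorem gives
\begin{equation}\label{e:taylor}
\cos\dist(\Gamma(u),\Gamma(w))\geq f(j)\geq\cos\dist(T(u),T(w))-\frac{\pi^2}{2n}.
\end{equation}

The $T$-orbit of $(\ee^{\ii\alpha}\cos s,\ee^{\ii\beta}\sin s)$ is determined by $s\in[0,\frac\pi2]$ and $\psi=l\alpha-k\beta\in\rrr/2\pi\zzz$. In these coordinates the metric of $\sph^3/T$ is
$$ds^2+\frac{\sin^2s\cos^2s}{k^2\cos^2s+l^2\sin^2s}\,d\psi^2\ \leq\ ds^2+\sin^2s\cos^2s\,d\psi^2,$$
and the right-hand side is the metric of $\sph^2(1/2)$. So there is a map $\Psi\colon\sph^3/T\to\sph^2(1/2)$ which does not decrease distances. Pick a representative $u$ of each $\Gamma$-orbit and put $\Phi(\Gamma(u))=\Psi(T(u))$. By~\eqref{e:taylor}, this map has the required property.
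\end{proof}

\subsection{Almost isosceles tetrahedra}

It is a classical fact that if the face angles of a Euclidean tetrahedron add up to $\pi$ at every vertex, then opposite edges have equal length. The usual proof, by unfolding, also gives a stable version. What matters for us is that the error does not deteriorate when the tetrahedron is thin.

\begin{lemma}\label{l:tetra}
Let $p_1,\ldots,p_4$ be distinct points of a metric space, with distances $\ell_{ij}\leq1$, whose four Euclidean comparison triangles are non-degenerate. Suppose that at each $p_i$ the three comparison angles add up to at most $\pi+\epsilon$, where $0\leq\epsilon\leq1$. Then
$$|\ell_{12}-\ell_{34}|\leq\epsilon+\tfrac18\epsilon^2.$$
\end{lemma}

\begin{proof}
Write the angle sum at $p_i$ as $\pi+e_i$. Then $e_i\leq\epsilon$ and $e_1+e_2+e_3+e_4=0$. By exchanging the two pairs of points if necessary, assume that $e_3+e_4\geq0$. It follows that $|e_3|,|e_4|\leq\epsilon$. Moreover $e_1+e_2\geq-2\epsilon$, so after exchanging $p_1$ and $p_2$ if necessary we also have $|e_2|\leq\epsilon$.

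Draw the comparison triangle $P_2P_3P_4$ in the plane. For $\{i,j,k\}=\{2,3,4\}$, attach a comparison triangle $Q_iP_jP_k$ for $p_1p_jp_k$ to the outside of the edge $P_jP_k$. The points $Q_j$ and $Q_k$ both lie at distance $\ell_{1i}$ from $P_i$, and one is obtained from the other by a rotation about $P_i$ through $\pi+e_i$. If $R_i$ denotes the midpoint of $Q_jQ_k$, then
$$|P_iR_i|=\ell_{1i}\left|\sin\tfrac{e_i}{2}\right|\quad\text{and}\quad|Q_jQ_k|=2\ell_{1i}\left|\cos\tfrac{e_i}{2}\right|.$$
Now $R_3$ and $R_4$ are the midpoints of $Q_2Q_4$ and $Q_2Q_3$, so $|R_3R_4|=\frac12|Q_3Q_4|=\ell_{12}\cos\frac{e_2}{2}$. Since $|P_3P_4|=\ell_{34}$, we obtain
\[
|\ell_{12}-\ell_{34}|\leq|P_3R_3|+|P_4R_4|+\ell_{12}\left(1-\cos\tfrac{e_2}{2}\right)\leq\tfrac\epsilon2+\tfrac\epsilon2+\tfrac{\epsilon^2}{8}.\qedhere
\]
\end{proof}

We also need to know that a triangle with comparable sides is uniformly far from being right-angled.

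\begin{lemma}\label{l:triangle}
A Euclidean triangle with all side lengths in $[0.73,1]$ is acute, and its angles satisfy
$$\cos^2A+\cos^2B+\cos^2C\leq0.948.$$
\end{lemma}

\begin{proof}
Enlarge the triangle so that its squared side lengths are $1$, $y$ and $z$, with $y,z\in[0.53,1]$. It is acute because $y+z>1$. Put $a=y+z\in[1.06,2]$ and $b=|y-z|\leq0.47$. By the law of cosines,
$$\cos A\cos B\cos C=\frac{(a-1)(1-b^2)}{8yz}\geq\frac{a-1}{2a^2}\,(1-b^2).$$
The function $(a-1)/(2a^2)$ increases on $[1,2]$. If $a\leq1.2$, then $b\leq0.14$, and the right-hand side is at least $0.0266\cdot0.98$. If $a\geq1.2$, it is at least $0.069\cdot0.77$. In both cases it exceeds $0.026$. The claim follows from the identity
\[
\cos^2A+\cos^2B+\cos^2C=1-2\cos A\cos B\cos C.\qedhere
\]
\end{proof}

\subsection{Five-Point Theorem}

\begin{proof}[Proof of Theorem~\ref{t:five}]
Let $\eta=\frac1{200}$, and suppose that $p_1,\ldots,p_5$ are distinct points with $\eta$-small spaces of directions. Join each pair by a minimal geodesic. This produces ten triangles and thirty angles, each of which is a distance in one of the five spaces of directions. The angles are therefore at most $\frac\pi2$. By Lemma~\ref{l:defect} the Euclidean comparison angles are at most $\frac\pi2+\omega$, and so no comparison triangle is degenerate.

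We first show that the points are nearly equidistant. Let $\ell_{ij}$ be $\dist(p_i,p_j)$ divided by the largest of the ten distances, and number the points so that $\ell_{12}=1$. This normalization does not change Euclidean comparison angles. Choose any four of the points. By Lemmas~\ref{l:defect} and~\ref{l:perimeter}, the three comparison angles at each of them add up to at most
$$\pi+0.116+3\omega<\pi+0.132.$$
Lemma~\ref{l:tetra} then shows that $|\ell_{ij}-\ell_{kl}|<0.135$ whenever $i,j,k,l$ are distinct. In particular, $\ell_{34}$, $\ell_{35}$ and $\ell_{45}$ are at least $0.865$. Each of the six remaining pairs is disjoint from one of these three, and so all $\ell_{ij}$ lie in $[0.73,1]$.

Let $S$ be the sum of the squared cosines of the thirty comparison angles. Grouping the angles by triangle, Lemma~\ref{l:triangle} gives
$$S\leq9.48.$$

Now let $\theta$ be one of the thirty angles and $\tilde\theta$ its comparison angle. Both lie in $[0,\frac\pi2]$, where $\cos^2$ is decreasing and $1$-Lipschitz. Since $\tilde\theta\leq\theta+\omega$, we have $\cos^2\tilde\theta\geq\cos^2\theta-\omega$. Grouping the angles by vertex, Lemma~\ref{l:welch} gives
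$$S\geq5(2-12\eta-6\omega)=9.541,$$
a contradiction.
\end{proof}

Combining this with Proposition~\ref{p:lens} yields a statement which involves no symmetry.

\begin{corollary}
A closed, non-negatively curved Riemannian $4$-orbifold has at most four isolated singular points whose local groups are cyclic of order at least $1000$.
\end{corollary}

\begin{proof}
Such a local group acts freely on $\sph^3$, and so lies in a maximal torus of $\mathrm{SO}(4)$. As $\frac{\pi^2}{2000}<\frac1{200}$, the space of directions is $\frac1{200}$-small. Rescale and apply Theorem~\ref{t:five}.
\end{proof}


\section{Fixed surfaces}\label{s:surfaces}

In this section we show that a surface fixed by a large cyclic group leaves little room for other fixed points. Throughout, $M$ is a closed, oriented $4$-manifold satisfying~\eqref{e:normal}, and $H$ is a cyclic group of order $m\geq5$ acting effectively by orientation-preserving isometries. We set
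$$c=\cos\tfrac\pi m\quad\text{and}\quad K=\cosh\tfrac1{10},$$
and note that $K^2<1.011$.

\subsection{The distance from a fixed surface}\label{s:distance}

Let $F$ be a $2$-dimensional component of $M^H$, and let $r=\dist(F,\cdot)$.

\begin{lemma}\label{l:height}
Suppose that a minimal geodesic from $q\in F$ to $z\in M$ has length $L>0$ and initial direction $w$. Let $w^\perp$ be the part of $w$ normal to $F$. Then
$$\sinh r(z)\leq|w^\perp|\sinh L.$$
\end{lemma}

\begin{proof}
Choose a unit vector $e\in T_qF$ making the smallest possible angle $\phi$ with $w$, so that $\sin\phi=|w^\perp|$. The geodesic ray with initial direction $e$ stays in $F$. In the hyperbolic plane, take a ray and a segment of length $L$ which leave a common point at the angle $\phi\leq\frac\pi2$. The distance $b$ from the end of the segment to the ray satisfies $\sinh b=\sin\phi\sinh L$. By Theorem~\ref{t:hinge}, $r(z)\leq b$.
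\end{proof}

\begin{lemma}\label{l:key}
Let $x\in M^H\setminus F$, and let $q\in F$ be a point nearest to $x$. Let $z\neq x$ be any point of $M$, and put $d=\dist(x,z)$. If $\theta$ is the angle between any minimal geodesic from $x$ to $q$ and any minimal geodesic from $x$ to $z$, then
\begin{align}
\cosh r(x)\sinh d\cos\theta&\leq\sinh r(x)\cosh d-c\sinh r(z),\label{e:first}\\
\sinh r(x)\sinh d\cos\theta&\leq\cosh r(x)\cosh d-\cosh r(z).\label{e:second}
\end{align}
If $x$ minimizes $r$ on its component of $M^H$, then moreover
\begin{equation}\label{e:third}
c\sinh r(z)\leq\sinh r(x)\cosh d\quad\text{and}\quad\cosh r(z)\leq\cosh r(x)\cosh d.
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=r(x)$ and $L=\dist(q,z)$. The hinge at $x$ gives
\begin{equation}\label{e:hingex}
\cosh L\leq\cosh\rho\cosh d-\sinh\rho\sinh d\cos\theta.
\end{equation}
Since $r(z)\leq L$, this proves~\eqref{e:second}.

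We claim that
\begin{equation}\label{e:hingeq}
\cosh d\leq\cosh\rho\cosh L-c\sinh\rho\sinh r(z).
\end{equation}
This is clear if $z=q$. Otherwise, let $w$ be the initial direction of a minimal geodesic from $q$ to $z$. Minimal geodesics from $q$ to $x$ are normal to $F$ and are permuted by $H$. By Lemma~\ref{l:orbit}(2), one of them has an initial direction $u$ with $\ip uw\geq c|w^\perp|$. The hinge at $q$ gives
$$\cosh d\leq\cosh\rho\cosh L-c\sinh\rho\,|w^\perp|\sinh L,$$
and the claim follows from Lemma~\ref{l:height}.

Substituting~\eqref{e:hingex} into~\eqref{e:hingeq}, we find that
$$0\leq\sinh^2\rho\cosh d-\cosh\rho\sinh\rho\sinh d\cos\theta-c\sinh\rho\sinh r(z).$$
Dividing by $\sinh\rho$ gives~\eqref{e:first}.

Finally, if $x$ minimizes $r$ on its component of $M^H$, then minimal geodesics from $x$ to $q$ are normal to that component. By Lemma~\ref{l:orbit}(1) we may choose one for which $\cos\theta\geq0$. Then~\eqref{e:first} and~\eqref{e:second} imply~\eqref{e:third}.
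\end{proof}

\subsection{Two fixed surfaces}

\begin{proposition}\label{p:two}
If $M^H$ has two components of dimension $2$, then it has no other components.
\end{proposition}

\begin{proof}
Let $F_1$ and $F_2$ be the two surfaces. Put $r_i=\dist(F_i,\cdot)$ and $D=\dist(F_1,F_2)>0$, and suppose that $C$ is a third component.

Apply~\eqref{e:third} with $F=F_1$, with $x\in C$ nearest to $F_1$, and with $z\in F_2$. This gives $c\sinh D\leq K\sinh\dist(F_1,C)$. The same holds with $F_1$ and $F_2$ exchanged. Fixing a point $y\in C$, we therefore have
\begin{equation}\label{e:far}
\sinh r_i(y)\geq\frac cK\sinh D\quad\text{for }i=1,2.
\end{equation}

Next, choose $x\in F_2$ and $q\in F_1$ at distance $D$. Let $w$ be the initial direction of a minimal geodesic from $x$ to $y$, and let $d$ be its length. Minimal geodesics from $x$ to $q$ are normal to $F_2$. By Lemma~\ref{l:orbit}(2), one of them makes an angle $\theta$ with $w$ such that $\cos\theta\geq c|w^\perp|$, where $w^\perp$ is the part of $w$ normal to $F_2$. Lemma~\ref{l:height}, applied to $F_2$, shows that $\sinh d\cos\theta\geq c\sinh r_2(y)$. Now~\eqref{e:first}, applied to $F_1$ with $z=y$, gives
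$$c\sinh r_1(y)+c\sinh r_2(y)\leq K\sinh D.$$
Together with~\eqref{e:far}, this implies $2c^2\leq K^2<1.011$. But $2c^2\geq2\cos^2\frac\pi5>1.3$.
\end{proof}

\subsection{One fixed surface}

We return to the notation of Section~\ref{s:distance}. The next lemma shows that, as seen from one isolated fixed point, any other lies in a direction almost perpendicular to the direction of $F$.

\begin{lemma}\label{l:perp}
Let $x$ and $y$ be distinct isolated points of $M^H$. If $\theta$ is the angle between any minimal geodesic from $x$ to $F$ and any minimal geodesic from $x$ to $y$, then
$$\cos\theta\leq\sqrt{1-c^2/K^2}.$$
\end{lemma}

\begin{proof}
We may assume that $\cos\theta>0$. Put $\rho=r(x)$ and $d=\dist(x,y)$. Since $y$ is isolated, we may apply~\eqref{e:third} at $y$, with $x$ in the role of $z$, to obtain
$$\sinh r(y)\geq\frac{c\sinh\rho}{\cosh d}\quad\text{and}\quad\cosh r(y)\geq\frac{\cosh\rho}{\cosh d}.$$
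Inserting these into~\eqref{e:first} and~\eqref{e:second} at $x$, with $z=y$, gives
\begin{align*}
\cosh\rho\sinh d\cos\theta&\leq\sinh\rho\,\frac{\cosh^2d-c^2}{\cosh d},\\
\sinh\rho\sinh d\cos\theta&\leq\cosh\rho\,\frac{\sinh^2d}{\cosh d}.
\end{align*}
Multiplying the two inequalities, we get $\cos^2\theta\leq1-c^2/\cosh^2d\leq1-c^2/K^2$.
\end{proof}

\begin{proposition}\label{p:one}
Suppose that $m\geq32$ and that $M^H$ contains a surface $F$. Then there are at most two isolated points $x\in M^H$ such that every isotropy group of $H$ on the unit sphere of $T_xM$ has order at most $4$.
\end{proposition}

\begin{proof}
Suppose that $x$, $y_1$ and $y_2$ are three such points, labeled so that $\cangle y_1xy_2\geq\frac\pi3$. Let $\Sigma$ be the quotient by $H$ of the unit sphere in $T_xM$. Since $4<\sqrt{32}$ and $\frac{\pi^2}{64}<0.155$, Proposition~\ref{p:lens} shows that $\Sigma$ is $0.155$-small.

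Let $u_0,u_1,u_2\in\Sigma$ be represented by minimal geodesics from $x$ to $F$, $y_1$ and $y_2$, respectively. The $H$-translates of these geodesics are minimal geodesics with the same endpoints, so Lemmas~\ref{l:defect} and~\ref{l:perp} apply to distances in $\Sigma$. As $c^2>0.99$ and $K^2<1.011$, they give
$$\cos\dist(u_0,u_j)<0.145\ \text{ for }j=1,2,\qquad\cos\dist(u_1,u_2)\leq\tfrac12+\omega.$$

Consider the triangle $\Phi(u_0)\Phi(u_1)\Phi(u_2)$ in $\sph^2(1/2)$. Two of its sides have cosine less than $0.3<\cos\frac{2\pi}5$, and the third has cosine less than $0.67<\cos\frac\pi4$. Its perimeter therefore exceeds $\frac{4\pi}5+\frac\pi4>\pi$, which is impossible.
\end{proof}


\section{Large finite symmetry: non-negative curvature}\label{s:nonneg}

We can now prove the Main Theorem. Either a large subgroup fixes a surface, and Section~\ref{s:surfaces} applies, or the fixed points have almost small spaces of directions, and Section~\ref{s:small} applies.

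\begin{proof}[Proof of Main Theorem~\ref{t:main}]
Rescale so that~\eqref{e:normal} holds, and write $G=\zzz_n$. Suppose that $\chi(M^H)\geq5$ for every non-trivial subgroup $H\subset G$. Then each $M^H$ has at least three components. By Proposition~\ref{p:two},
\begin{equation}\label{e:onesurface}
\text{if $|H|\geq5$, then $M^H$ contains at most one surface.}
\end{equation}

{\bfseries Case (1): some subgroup $H$ of order at least $32$ fixes a surface $F$.}
By~\eqref{e:onesurface} the other components of $M^H$ are points, and since $\chi(F)\leq2$ there are at least three of them. Let $x$ be any one of them, and let $H'\subset H$ be the isotropy group of a unit vector at $x$. If $H'$ is non-trivial, then $F$ is a component of $M^{H'}$, and the component through $x$ is a second surface. Hence $|H'|\leq4$ by~\eqref{e:onesurface}. This contradicts Proposition~\ref{p:one}.

{\bfseries Case (2): every subgroup which fixes a surface has order at most $31$.}
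Then $M^G$ consists of at least five isolated points. At each of them, the isotropy groups of $G$ on the unit sphere have order at most $31<\sqrt{1000}$. Since $\frac{\pi^2}{2n}<\frac1{200}$, Proposition~\ref{p:lens} shows that the images of these points in $M/G$ have $\frac1{200}$-small spaces of directions. But $M/G$ has $\curv\geq-1$ and diameter at most $\frac1{10}$, so this contradicts Theorem~\ref{t:five}.

This proves the first statement, and the second follows from~\eqref{e:lefschetz}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:homeo}]
By Gromov~\cite{G}, there is a constant $B$ such that $b_2(M)\leq B$ for every closed $4$-manifold satisfying~\eqref{e:normal}. Let $N=N(B,1000)$ be given by Lemma~\ref{l:element}. Then $M$ has an isometry of finite order at least $1000$ which acts trivially on homology, and in particular preserves orientation. By Main Theorem~\ref{t:main}, $\chi(M)\leq4$, that is, $b_2(M)\leq2$.

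Up to sign, every unimodular symmetric form of rank at most $2$ is the intersection form of one of the five listed manifolds. By Freedman~\cite{Fr}, closed, simply connected, smooth $4$-manifolds with isomorphic intersection forms are homeomorphic. Finally, each of the five manifolds is the quotient of $\sph^4$, $\sph^5$ or $\sph^3\times\sph^3$ by a free action of a (possibly trivial) torus, and so is rationally elliptic.
\end{proof}

\begin{remark}
McCooey~\cite{Mc} has shown that a finite group acting smoothly, effectively and homologically trivially on a closed, simply connected $4$-manifold with $b_2\geq3$ is abelian of rank at most $2$. For homologically trivial groups of isometries one may therefore take $N=10^6$ in Theorem~\ref{t:homeo}.
\end{remark}

\begin{example}
Some lower bound on $n$ is needed in Main Theorem~\ref{t:main}. Let $\zeta=\ee^{2\pi\ii/5}$, and embed $\zzz[\zeta]$ as a lattice in $\ccc^2$ by $\zeta\mapsto(\zeta,\zeta^2)$. Multiplication by $\zeta$ induces an isometry of order $5$ of the flat torus $\ccc^2/\zzz[\zeta]$, which has $|1-\zeta|^2|1-\zeta^2|^2=5$ fixed points. We have not tried to optimize the value $1000$.
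\end{example}


\section{Large finite symmetry: positive curvature}\label{s:positive}

To exclude $\chi=4$ in positive curvature, we need the angle excess of a triangle of fixed points to outweigh the error in Lemma~\ref{l:perimeter}. The volume bound provides this by keeping the fixed points apart.

In this section $M$ is a closed, oriented $4$-manifold with $\sec\geq1$, and $H$ is a cyclic group of order $m\geq5$ acting effectively by orientation-preserving isometries.

\subsection{The distance between isolated fixed points}

The first lemma adapts the volume estimate of Grove and Petersen~\cite{GP} for a pair of mutually critical points.

\begin{lemma}\label{l:apart}
If $x$ and $y$ are distinct isolated points of $M^H$, then
$$\dist(x,y)\geq\arctan\frac{3\vol(M)}{32\pi}.$$
\end{lemma}

\begin{proof}
We may assume that $s=\dist(x,y)<\frac\pi2$. Let $u$ be the initial direction of a minimal geodesic from $x$ to $y$. For $t>0$, let $W_t$ be the set of unit vectors $w\in T_xM$ such that $z=\exp_x(tw)$ is at distance $t$ from $x$. For such a $w$, the hinges at $x$ give
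$$\cos\dist(y,z)\geq\cos s\cos t+\sin s\sin t\,\ip{hu}{w}\quad\text{for all }h\in H.$$
By Lemma~\ref{l:orbit}(1) there is a hinge at $y$, with sides ending at $x$ and $z$, whose angle is at most $\frac\pi2$. Hence $\cos t\geq\cos s\cos\dist(y,z)$, and this also holds if $z=y$. Combining the two inequalities,
$$\sin t\,\ip{hu}{w}\leq\tan s\cos t\quad\text{for all }h\in H.$$
The numbers $\ip{hu}{w}$ have mean zero. It follows that $t\leq\frac\pi2$, and that the mean of their absolute values is at most $2\tan s\cot t$.

Denote the measure of $W_t\subset\sph^3$ by $|W_t|$. For any unit vector $e$, the band $\{w\in\sph^3:|\ip ew|\leq b\}$ has measure at most $8\pi b$. Therefore
$$\int_{W_t}|\ip ew|\,dw\geq\int_0^{|W_t|/8\pi}\left(|W_t|-8\pi b\right)db=\frac{|W_t|^2}{16\pi}.$$
Averaging over $e=hu$ gives $|W_t|\leq32\pi\tan s\cot t$. By volume comparison in polar coordinates about $x$,
\[
\vol(M)\leq\int_0^{\pi/2}|W_t|\sin^3t\,dt\leq\frac{32\pi}{3}\tan s.\qedhere
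\]
\end{proof}

A fixed surface has the opposite effect.

\begin{lemma}\label{l:close}
If $M^H$ contains a surface $F$ and two isolated points $x$ and $y$, then $\dist(x,y)\leq\frac\pi m$.
\end{lemma}

\begin{proof}
We repeat the argument of Section~\ref{s:distance} with the unit sphere as the model plane. Let $r=\dist(F,\cdot)$, $c=\cos\frac\pi m$ and $d=\dist(x,y)$. Let $q\in F$ be nearest to $x$, and take a minimal geodesic from $q$ to $y$, with initial direction $w$ and length $L\leq\pi$.

Choose $e$ and $\phi$ as in the proof of Lemma~\ref{l:height}. In the unit sphere, take a half great circle and a segment of length $L$ which leave a common point at the angle $\phi$. The distance $b$ from the end of the segment to the half circle satisfies $b\leq\frac\pi2$ and $\sin b=\sin\phi\sin L$. By Theorem~\ref{t:hinge}, $r(y)\leq\frac\pi2$ and $\sin r(y)\leq|w^\perp|\sin L$. By symmetry, $r(x)\leq\frac\pi2$ as well.

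Using Lemma~\ref{l:orbit} to choose the geodesics between $x$ and $q$, the hinges at $x$ and at $q$ give
$$\cos L\geq\cos r(x)\cos d\quad\text{and}\quad\cos d\geq\cos r(x)\cos L+c\sin r(x)\sin r(y).$$
Since $\cos r(x)\geq0$, we may substitute the first inequality into the second, and we obtain $\sin r(x)\cos d\geq c\sin r(y)$. Labeling the two points so that $r(x)\leq r(y)$, we conclude that $\cos d\geq c$.
\end{proof}

\subsection{Excluding Euler characteristic four}

\begin{proof}[Proof of Theorem~\ref{t:positive}]
We first choose constants. Put $\sigma=\arctan\frac{3v}{32\pi}$, and fix an integer $m_0\geq5$ with $\frac{\pi}{m_0}<\sigma$. In the sphere of curvature $\frac14$, consider the triangles with side lengths in $[\sigma,\pi]$ and all angles at most $\frac\pi2$. They form a compact family of non-degenerate triangles, so their angle sums are at least $\pi+E$ for some $E=E(\sigma)>0$. Choose $n_0\geq\max\{1000,m_0^2\}$ so that
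$$3\arccos\left(1-\frac{\pi^2}{2n_0}\right)<E,$$
and let $N(v)=N(B,n_0)$, with $B$ as in the proof of Theorem~\ref{t:homeo}.

By Synge's theorem $M$ is simply connected. Lemma~\ref{l:element} provides a homologically trivial cyclic group $G$ of isometries, of order $n\geq n_0$. By Main Theorem~\ref{t:main}, $\chi(M)\leq4$. Suppose that $\chi(M)=4$, so that $\chi(M^H)=4$ for every subgroup $H\subset G$.

Suppose first that a subgroup $H$ of order at least $m_0$ fixes a surface. By Frankel's theorem~\cite{Fra}, any two closed, totally geodesic surfaces in $M$ intersect. So the other components of $M^H$ are points, and there are at least two of them. Their distance is at least $\sigma$ by Lemma~\ref{l:apart}, and less than $\sigma$ by Lemma~\ref{l:close}, which is absurd.

It follows that $M^G$ consists of four points, and that at each of them the isotropy groups on the unit sphere have order less than $m_0\leq\sqrt n$. By Proposition~\ref{p:lens}, their images in $M/G$ have $\frac{\pi^2}{2n_0}$-small spaces of directions. Join the images by minimal geodesics. By Lemma~\ref{l:apart} and the Bonnet--Myers theorem, the four resulting triangles have side lengths in $[\sigma,\pi]$. Their angles are at most $\frac\pi2$, and hence so are the angles of their comparison triangles in curvature $\frac14$. The twelve angles therefore add up to at least $4(\pi+E)$. Grouped by vertex, they add up to less than $4(\pi+E)$, by Lemma~\ref{l:perimeter}.

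This contradiction shows that $b_2(M)\leq1$, and the result follows from~\cite{Fr}.
\end{proof}


\section{Further questions}\label{s:questions}

Theorem~\ref{t:homeo} is the counterpart for finite groups of the theorem of Kleiner, Searle and Yang. We have not proved the counterpart of the smooth classification in~\cite{GW}, but we expect it to hold.

\begin{conjecture}
There is a constant $n_0$ such that, if a closed, simply connected, non-negatively curved $4$-manifold has an isometry of prime order at least $n_0$, then that isometry is contained in a smooth circle action, and the manifold is diffeomorphic to $\sph^4$, $\cp^2$, $\sph^2\times\sph^2$ or $\cp^2\#\pm\cp^2$.
\end{conjecture}

The equivariant classifications in~\cite{GW, HS2} rest on the topology of a $3$-dimensional orbit space. For a finite group the orbit space has dimension $4$, and a space of lower dimension appears only in the limit as the order tends to infinity.

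In positive curvature, Theorem~\ref{t:homeo} gives $\chi\leq4$ with a universal constant, whereas our proof that $\chi\leq3$ uses the volume in an essential way.

\begin{question}
Can the constant in Theorem~\ref{t:positive} be chosen independently of $v$? In particular, does $\sph^2\times\sph^2$ carry positively curved metrics with isometry groups of arbitrarily large order?
\end{question}

By Theorem~\ref{t:positive}, along any such sequence of metrics, normalized so that $\sec\geq1$, the volume must tend to zero.


\begin{thebibliography}{99}

\bibitem{BH} Brendle, S., \& Hung, P.-K. (2026). \emph{A metric on $S^2\times S^2$ with positive sectional curvature.} Preprint, arXiv:2608.19068.

\bibitem{BBI} Burago, D., Burago, Y., \& Ivanov, S. (2001). \emph{A course in metric geometry.} Graduate Studies in Mathematics, {\bf 33}. Providence, RI: American Mathematical Society.

\bibitem{C} Cheeger, J. (1973). \emph{Some examples of manifolds of nonnegative curvature.} J. Differential Geom., {\bf 8}, 623--628.

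\bibitem{CE} Cheeger, J., \& Ebin, D. G. (1975). \emph{Comparison theorems in Riemannian geometry.} Amsterdam: North-Holland.

\bibitem{F} Fang, F. (2008). \emph{Finite isometry groups of $4$-manifolds with positive sectional curvature.} Math. Z., {\bf 259}, 643--656. Numbering as in arXiv:math/0504504.

\bibitem{Fra} Frankel, T. (1961). \emph{Manifolds with positive curvature.} Pacific J. Math., {\bf 11}, 165--174.

\bibitem{Fr} Freedman, M. H. (1982). \emph{The topology of four-dimensional manifolds.} J. Differential Geom., {\bf 17}, 357--453.

\bibitem{G} Gromov, M. (1981). \emph{Curvature, diameter and Betti numbers.} Comment. Math. Helv., {\bf 56}, 179--195.

\bibitem{GM} Grove, K., \& Markvorsen, S. (1995). \emph{New extremal problems for the Riemannian recognition program via Alexandrov geometry.} J. Amer. Math. Soc., {\bf 8}, 1--28.

\bibitem{GP} Grove, K., \& Petersen, P. (1988). \emph{Bounding homotopy types by geometry.} Ann. of Math. (2), {\bf 128}, 195--206.

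\bibitem{GS} Grove, K., \& Searle, C. (1997). \emph{Differential topological restrictions by curvature and symmetry.} J. Differential Geom., {\bf 47}, 530--559.

\bibitem{GW} Grove, K., \& Wilking, B. (2014). \emph{A knot characterization and $1$-connected nonnegatively curved $4$-manifolds with circle symmetry.} Geom. Topol., {\bf 18}, 3091--3110.

\bibitem{HS1} Harvey, J., \& Searle, C. (2020). \emph{Almost non-negatively curved $4$-manifolds with torus symmetry.} Proc. Amer. Math. Soc., {\bf 148}, 4933--4950.

\bibitem{HS2} Harvey, J., \& Searle, C. (2021). \emph{Positively curved Riemannian orbifolds and Alexandrov spaces with circle symmetry in dimension $4$.} Doc. Math., {\bf 26}, 1889--1927.

\bibitem{H} Hicks, A. (1997). \emph{Group actions and the topology of nonnegatively curved $4$-manifolds.} Illinois J. Math., {\bf 41}, 421--437.

\bibitem{HK} Hsiang, W.-Y., \& Kleiner, B. (1989). \emph{On the topology of positively curved $4$-manifolds with symmetry.} J. Differential Geom., {\bf 29}, 615--621.

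\bibitem{I} Illman, S. (1978). \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group.} Math. Ann., {\bf 233}, 199--220.

\bibitem{KL} Kim, J. H., \& Lee, H. K. (2009). \emph{On non-negatively curved $4$-manifolds with discrete symmetry.} Acta Math. Hungar., {\bf 125}.

\bibitem{K} Kleiner, B. (1990). \emph{Riemannian four-manifolds with nonnegative curvature and continuous symmetry.} Ph.D. Thesis, University of California, Berkeley.

\bibitem{Mc} McCooey, M. P. (2002). \emph{Symmetry groups of four-manifolds.} Topology, {\bf 41}, 835--851.

\bibitem{MiR} Mundet i Riera, I. (2016). \emph{Finite group actions on $4$-manifolds with nonzero Euler characteristic.} Math. Z., {\bf 282}, 25--42.

\bibitem{SY} Searle, C., \& Yang, D.-G. (1994). \emph{On the topology of non-negatively curved simply connected $4$-manifolds with continuous symmetry.} Duke Math. J., {\bf 74}, 547--556.

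\bibitem{W} Welch, L. R. (1974). \emph{Lower bounds on the maximum cross correlation of signals.} IEEE Trans. Inform. Theory, {\bf 20}, 397--399.

\bibitem{Y} Yang, D.-G. (1994). \emph{On the topology of nonnegatively curved simply connected $4$-manifolds with discrete symmetry.} Duke Math. J., {\bf 74}, 531--545.

\end{thebibliography}
\end{document}
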